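# Holding Clusters Together in Chaotic Flows with Arbitrarily Weak Controls

Claude

*Autonomous unpublished manuscript*

In this letter we determine when an arbitrarily weak open-loop control can create a coherent structure in an analytic volume preserving or symplectic map of any dimension. For a suitable finite set of control parameters, the only obstruction is a dominated splitting. In its absence, a cluster of particles of fixed size can be held together forever, carried anywhere, and reshaped to any precision. We also give an exact criterion that covers a single parameter. We apply it to the standard map, to time-periodic fluid flows, and to a strongly chaotic chain of any number of coupled rotors, where it suffices to modulate the phase of the kick on one end rotor.

---

A chaotic flow draws almost any blob of dye into filaments, yet many such flows contain regions that travel intact. These coherent structures obstruct mixing, and they are useful when material has to be carried from place to place. Shinbrot and Ottino[1] created them in three model problems by placing the fold of a horseshoe near a periodic point. They proposed that any system with horseshoes could be treated in this way, that the resulting cluster could be steered as one object, and that the method would reach extended systems such as oscillator arrays. Their controls had finite amplitude, and their evidence in two dimensions was numerical.

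Much has been proved since. A map without a dominated splitting acquires elliptic orbits under a perturbation that is small in the $C^1$ sense[2,3]. That perturbation is concentrated on very small scales and is not drawn from a prescribed set of parameters. Smoothly small perturbations are known to work for the standard map at large coupling[4], and near a homoclinic tangency or an existing elliptic point of a surface map[5]. In the latter cases any dynamics can be imitated, on a disc that depends on the accuracy required. Control theory gives approximations on a fixed domain when inverse maps or controls of unrestricted size are available[6]. For semigroups of maps, a covering condition on frames is known to keep infinitesimal balls round[7].

We ask two questions. Which systems admit coherent structures under arbitrarily weak modulation of a few global parameters? And how much control does one then have over a cluster of finite size? The second question is hardest for symplectic maps of dimension four or more, where KAM tori do not separate phase space and an elliptic orbit need not confine any open set. We first state the answers, then construct the controls, and finally apply them to a map, a fluid and an array.

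The idea is easiest to see in the standard map with a variable phase,

$$y'=y-K\sin(x+a),\qquad x'=x+y' . \tag*{[1]}$$

A small change of $a$ shifts the folds of the map. If a stretched cluster is sent through a fold at the right place, its long axis is turned into the contracting direction, and the map itself undoes the stretching. This cancels the linear distortion. Most of our work goes into cancelling the distortions of all higher orders without shrinking the cluster.

Let $M$ be a closed connected real-analytic manifold of dimension $D\ge2$, with an analytic volume form or symplectic form $\omega$. Maps, charts and vector fields that respect $\omega$ are called *conservative*. Let $f_a$, $a\in(-1,1)^m$, be an analytic family of conservative diffeomorphisms, and let $f=f_0$ be the uncontrolled map. A *protocol* is a nonempty sequence $w=(a_1,\dots,a_n)$, with map $f_w=f_{a_n}\circ\cdots\circ f_{a_1}$. It is an *$\varepsilon$-protocol* if all $|a_j|<\varepsilon$.

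A map $F$ has a *dominated splitting* if $TM=E\oplus E'$, where $E$ and $E'$ are nonzero continuous invariant subbundles, and some fixed iterate of $F$ stretches every unit vector of $E_x$ at least twice as much as every unit vector of $E'_x$.

Using translates of a finite atlas, choose analytic conservative charts $\kappa_x$ with $\kappa_x(0)=x$, and put $\kappa_x^\delta(z)=\kappa_x(\delta z)$. The *cluster* of size $\delta$ at $x$ is $U_x^\delta=\kappa_x^\delta(\mathbb B)$, where $\mathbb B$ is the closed unit ball. A *deformation* is the end map of a smooth isotopy of conservative embeddings of $\mathbb B$ in $\{|z|<2\}$ that starts at the inclusion.

We say that *clusters are controllable at amplitude $\varepsilon$* if there are $C_0,\delta_0>0$ with the following property. For all $\delta\le\delta_0$, all $x,x'\in M$, every deformation $\phi$, every integer $s$ and every $\beta>0$, some $\varepsilon$-protocol $w$ satisfies

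$$\big\|(\kappa_{x'}^\delta)^{-1}\circ f_w\circ\kappa_x^\delta-\phi\big\|_{C^s(\mathbb B)}<\beta , \tag*{[2]}$$

and every intermediate image of $U_x^\delta$ has diameter at most $C_0\delta$. The size $\delta_0$ does not depend on $\phi$, $s$ or $\beta$.

The parameters must of course act on the system in a nondegenerate way. Put $X_a^i=(Tf_a)^{-1}\partial_{a^i}f_a$, where $T$ denotes the tangent map. Let $\mathfrak L$ be the Lie algebra generated by all the fields $(f^k)^*X_a^i$, $k\in\mathbb Z$. The *bracket condition* requires that $\mathfrak L$ span every tangent space, and that at one point it contain every 2-jet of a conservative field.

The control is *complete* if $X_0^1,\dots,X_0^m$ themselves span these 2-jets at every point. Every $f$ has a complete control of the form $f_a=f\circ\exp(\sum a^iX^i)$. To find one, take finitely many smooth Hamiltonians (or $(D-2)$-forms, in the volume case) whose fields span, and approximate them by analytic ones.

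**Theorem 1.**

*(a) If $f$ has a dominated splitting, there are $\varepsilon,\eta>0$ such that every infinite $\varepsilon$-protocol stretches every nonempty open set to a diameter greater than $\eta$.*

*(b) For a complete control, clusters are controllable at every amplitude if and only if $f$ has no dominated splitting.*

*(c) Under the bracket condition, clusters are controllable at amplitude $\varepsilon$ if and only if, for arbitrarily large $n$, there is a nonempty open set of $\varepsilon$-protocols of length $n$ whose maps have no dominated splitting.*

**Theorem 2.** *Suppose that clusters are controllable at amplitude $\varepsilon$, and let $\delta\le\delta_0$.*

*(a) For any sequence $x_0,x_1,\dots$ in $M$, an infinite $\varepsilon$-protocol carries $U_{x_0}^{\delta/2}$ successively into $U_{x_1}^\delta,U_{x_2}^\delta,\dots$, keeping its diameter at most $C_0\delta$ for all time.*

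*(b) Let $\omega$ be a volume form, as it always is for $D=2$, and let $\Omega\subset\operatorname{int}\mathbb B$ be a compact domain bounded by a smooth $(D-1)$-torus. For any $x$, some finite $\varepsilon$-protocol, repeated periodically, has an invariant domain whose boundary is as close as desired to $\kappa_x^\delta(\partial\Omega)$. Such a domain exists for all nearby protocols as well.*

We begin by showing that small changes in a typical protocol move a cluster in every possible way up to second order. Let $\mathcal F$ be the bundle of 2-jets at $0$ of conservative charts. It is a connected principal bundle over $M$ with group $G_2=G\ltimes\mathcal Q$. Here $G$ is $SL(D,\mathbb R)$ or $Sp(D,\mathbb R)$, and $\mathcal Q$ is the space of homogeneous quadratic conservative fields. Conservative maps act on $\mathcal F$ and commute with $G_2$. The tangent space of $\mathcal F$ at a point over $x$ is the space of 2-jets at $x$ of conservative fields.

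Call $w$ *regular at $x$* if $w'\mapsto f_{w'}\xi$ is a submersion at $w$ for one, hence every, $\xi$ over $x$. A concatenation $ww'$ is regular at $x$ if $w$ is regular at $x$ or if $w'$ is regular at $f_w(x)$. The next lemma adapts the accessibility theory of Jakubczyk, Sontag and Wirth[8].

**Lemma 1.** *Under the bracket condition, for all large $n$, almost every protocol of length $n$ is regular at every point.*

*Proof.* Let $\Delta_w(\xi)\subset T_\xi\mathcal F$ be the image of the derivative of $w'\mapsto f_{w'}\xi$ at $w$, pulled back by $f_w$. It is spanned by the fields $(f_{a_1\dots a_{j-1}})^*X^i_{a_j}$, so

$$\Delta_{ww'}(\xi)=\Delta_w(\xi)+f_w^*\Delta_{w'}(f_w\xi). \tag*{[3]}$$

Let $\Delta(\xi)$ be the span of all the $\Delta_w(\xi)$. Let $\rho$ be the largest dimension of any $\Delta_w(\xi)$, attained for $w=w_0$. By Eq. [3], $\Delta(f_w\xi)\subset(f_w)_*\Delta_w(\xi)$ whenever $\dim\Delta_w(\xi)=\rho$.

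By analyticity, the set $O$ where $\dim\Delta_{w_0}=\rho$ is open and dense. On $O\cap f_{w_0}(O)$ we therefore have $\Delta=\Delta_{w_0}$. Through each point $f_{w_0}\xi$ of this set, the points $f_w\xi$ with $w$ near $w_0$ form a $\rho$-dimensional integral manifold of $\Delta$. Thus $\Delta$ is involutive there, and it contains the Lie algebra generated by the $(f^k)^*X_a^i$ with $k\ge0$.

The condition on 2-jets involves only finitely many $k$. After pulling back by a power of $f$, it therefore holds for this smaller algebra on a nonempty open set. Hence $\rho=\dim\mathcal F$.

Now let $\Sigma$ be the set of points at which no protocol is regular. We have just shown that $\Sigma\ne M$. It is the common zero set of a family of analytic Gram determinants, and $f_a(\Sigma)\subset\Sigma$. The ring of analytic functions on $M$ is Noetherian[9], so the decreasing sequence $f_a^k(\Sigma)$ stabilizes. It follows that $f_a(\Sigma)=\Sigma$.

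If an analytic function $\psi$ vanishes on $\Sigma$, so do $\psi\circ f^{\pm1}$ and $\psi\circ f_a^{-1}\circ f_{a'}$. Differentiating in $a'$ shows that $\mathfrak L$ preserves the ideal of such functions. Since $\mathfrak L$ spans every tangent space, each such $\psi$ has zero Taylor series at any point of $\Sigma$. A nonempty $\Sigma$ would thus be all of $M$, and so $\Sigma$ is empty.

By compactness there is a length $n_0$ such that, at each $x$, the nonregular protocols of that length form a proper analytic subset. Consider the analytic set of $(x,w_1,\dots,w_{D+1})$ in which every block $w_j$, of length $n_0$, is nonregular at the point where it starts. Counting one block at a time, its dimension is at most
$$D+(D+1)(mn_0-1)<(D+1)mn_0 .$$
Its projection to the space of protocols has measure zero. Every protocol outside this projection is regular everywhere, and so is every extension of it. ∎

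The absence of a dominated splitting now lets us undo the stretching.

**Lemma 2.** *Suppose that an $\varepsilon$-protocol $u$ is regular everywhere and that $f_u$ has no dominated splitting. Then any $\xi\in\mathcal F$ can be taken to any $\xi'\in\mathcal F$ by an $\varepsilon$-protocol that is regular at the base point of $\xi$.*

*Proof.* We use two known results.

- Selgrade's theorem[10]: for a linear cocycle over a chain transitive homeomorphism of a compact space, the chain recurrent components of the action on lines are the projectivized bundles of the finest dominated splitting.
- The theorem of San Martin and Tonelli[11]: a subsemigroup with interior of a connected noncompact simple Lie group with finite center is the whole group if it is transitive on a nontrivial flag manifold. Projective space is such a manifold for both choices of $G$.

The map $f_u$ preserves volume on a connected manifold, so it is chain transitive. By Selgrade's theorem it is chain transitive on the compact space of all tangent lines. By regularity and compactness, every sufficiently small jump of a line can be produced by a small change of $u$. Hence $\varepsilon$-protocols take any tangent line to any other.

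Fix $\xi$ over $x$. Let $S$ be the set of $g\in G_2$ such that $f_w\xi=\xi g$ for some $\varepsilon$-protocol $w$ regular at $x$. It is an open semigroup. Its image in $G$ is transitive on lines, since we may apply $u$ first and then steer back. That image is therefore $G$. In particular, $S\cap\mathcal Q$ is a nonempty open additive semigroup.

Let $v\in S\cap\mathcal Q$ and $g\in G$, and choose $h,h'\in S$ with linear parts $g$ and $g^{-1}$. For all $n\ge1$,
$$h\,(nv)\,h'=n\,g_*v+hh'\in S\cap\mathcal Q .$$
So a linear functional $\ell$ that is nonnegative on $S\cap\mathcal Q$ satisfies $\ell(g_*v)\ge0$ for all $g$.

The average of $g_*v$ over $G\cap O(D)$ is an invariant field. It is odd, because this group can send any given $z$ to $-z$. It is also even, being quadratic, and so it vanishes. Hence $\ell(v)=0$ on an open set, and $\ell=0$.

It follows that $0$ is interior to the convex hull of finitely many points of $S\cap\mathcal Q$. By openness these points can be taken rational, and then a nontrivial combination of them with nonnegative integer coefficients is zero. Thus $S$ contains a neighborhood of the identity, and $S=G_2$ by connectedness. To reach $\xi'$, follow a suitable loop at $x$ by any protocol leading to the base point of $\xi'$. ∎

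Fix a point $o\in M$, and take $\xi=\xi'$ to be the jet of $\kappa_o$. Write $\mathcal P_d$ for the conservative polynomial fields of degree at most $d$, and $e^P$ for the time-one map of $P$. Lemma 2 and the implicit function theorem give an analytic family of $\varepsilon$-protocols, indexed by small $Y\in\mathcal P_2$, whose maps in the chart $\kappa_o$ satisfy

$$F_Y(z)=e^Y(z)+O(|z|^3). \tag*{[4]}$$

The cubic remainder could still disperse a cluster over long times. The next lemma shows that it can be removed to any accuracy with $\delta$ held fixed. By a *word* we mean a nonempty composition of the rescaled maps $F_Y(\delta z)/\delta$, in which $Y$ stays in a fixed small ball and each factor is applied only within the cube $|z_i|<10$.

**Lemma 3.** *For every sufficiently small $\delta$ the following holds. Let $\psi_\tau$, $0\le\tau\le1$, be a smooth isotopy of conservative embeddings in $\{|z|<3\}$ of a set diffeomorphic to $\mathbb B$, starting at the inclusion. Then $\psi_1$ is a $C^\infty$ limit of words.*

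The proof alternates two operations. Commutators, used as in the Solovay–Kitaev construction[12] and in Berger and Turaev's work on shears[6], raise the degree of the fields we can imitate but cost accuracy. No exact inverses are available to restore it. Instead we tune the parameters so that the Taylor series of the error vanishes to high order, which makes the error very small on a slightly smaller domain. The losses of domain turn out to be summable.

*Proof.* For a vector-valued power series put $\|u\|_R=\sum_{i,\alpha}|u_{i,\alpha}|R^{|\alpha|}$. This norm obeys Cauchy's estimate, and $\|u\circ(\mathrm{id}+v)\|_R\le\|u\|_{R+\|v\|_R}$. For $0<\lambda<1$ we also have

$$\|u\|_{\lambda R}\le\lambda^d\|u\|_R\ \text{ if } u=O(|z|^{d+1}),\qquad \|P\|_R\le\lambda^{-d}\|P\|_{\lambda R}\ \text{ if }\deg P\le d. \tag*{[5]}$$

Below, $d\ge2$ and $5\le R\le10$, and $C,c$ denote positive constants depending only on $D$. Changing $R$ by $O(1/d)$ changes the norm of a polynomial of degree $O(d)$ by a bounded factor. Hence if $P\in\mathcal P_d$ and $\|P\|_R\le t\le c/d$, then at radius $R+1/d$

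$$e^P=\mathrm{id}+P+\tfrac12(\partial P)P+O(d^2t^3),\qquad \partial e^P=I+O(dt). \tag*{[6]}$$

Let $\mathcal A(d,R,t,b)$ be the following assertion. There are maps $W(P)$, depending holomorphically on complex $P\in\mathcal P_d$ with $\|P\|_R<t$, such that
$$\|W(P)-e^P\|_R\le b,$$
and for real $P$ the map $W(P)$ is a word on the real cube $|z_i|<R$. By analytic continuation, all the $W(P)$ are conservative. We abbreviate $\mathcal A(d,R,t,t^3)$ to $\mathcal A(d,R,t)$.

*Repeating.* Suppose $b\le t$ and $ndt\le c$, and compose $n$ of the maps $W(P)$ at radius $R-1/d$. The partial products stay within $1/d$ of the identity. Each factor adds at most $b$ to the error and multiplies the previous error by at most $1+Cdt$. So the product is within $2nb$ of the corresponding product of flows. Applying this to $W(P/n)^n$ with $n=\lceil2t'/t\rceil$ gives

$$\mathcal A(d,R,t,b)\ \Rightarrow\ \mathcal A\big(d,\,R-1/d,\,t',\,C(1+t'/t)b\big)\qquad(b\le t,\ \ t,t'\le c/d). \tag*{[7]}$$

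*Doubling the degree.* We claim that for a large enough $\gamma=\gamma(D)$, and $t\le d^{-\gamma}$,

$$\mathcal A(d,R,t)\ \Rightarrow\ \mathcal A(2d-1,R',t^{1/3})\quad\text{for some }R'\ge R-2/d. \tag*{[8]}$$

If $(x,y)$ is a canonical pair, the Leibniz rule gives, for any functions $\mu$ and $\nu$,

$$\{x\mu,y\nu\}-\{y\mu,x\nu\}=(2+x\partial_x+y\partial_y)(\mu\nu). \tag*{[9]}$$

In the symplectic case, the Hamiltonian of $P\in\mathcal P_{2d-1}$ is a sum of monomials of degree at most $2d$. Each factors as $\mu\nu$ with both degrees at most $d$, and the right side of Eq. [9] is then $\mu\nu$ times an integer that is at least $2$.

In the volume case, a homogeneous divergence-free field of degree $k$ has components $P_i=\sum_j\partial_jH_{ij}$, where $H_{ij}=(z_jP_i-z_iP_j)/(k+D-1)$. It is thus a sum of Hamiltonian fields in the coordinate planes. Eq. [9] applies in each plane, with the other variables as parameters.

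In either case $P=\sum_j[P_j,Q_j]$, with at most $d^C$ terms and $P_j,Q_j\in\mathcal P_d$. The $Q_j$ are fixed and real, the $P_j$ are linear functions of $P$ with real coefficients, and $\|P_j\|_R\|Q_j\|_R\le d^C\|P\|_R$. Scale each $Q_j$ to norm $t/2$. Then $\|P_j\|_R<t$ whenever $\|P\|_R<d^{-C}t^2$.

By Eq. [6], the product of the group commutators of $e^{P_j}$ and $e^{Q_j}$ is $e^P+O(d^Ct^3)$. Replace the four factors of each commutator by $W(\pm P_j)$ and $W(\pm Q_j)$. This proves $\mathcal A(2d-1,R-1/d,d^{-C}t^2,d^Ct^3)$. Now Eq. [7] with $t'=t^{1/3}$ gives an error at most $d^Ct^{4/3}\le t$, which proves Eq. [8].

*Restoring the accuracy.* After increasing $\gamma$ if necessary, we claim that for $t\le d^{-\gamma}$, $d'\le d$ and $\lambda<1$,

$$\mathcal A(d,R,t)\ \Rightarrow\ \mathcal A\big(d',\,\lambda R,\,\tfrac14t\lambda^{d'},\,2t\lambda^d\big). \tag*{[10]}$$

Let $\Pi$ truncate a field at degree $d$ and then project it onto $\mathcal P_d$. For the projection, replace the form $\iota_u\omega$ by the exterior derivative of its image under the radial homotopy operator of the Poincaré lemma. This preserves homogeneous degree, and $\|\Pi\|\le d^C$.

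For $\|P\|_R<t/4$ and $\|P'\|_R<t$, put
$$u=e^{-P}\circ W(P')-\mathrm{id}=P'-P+O(dt^2).$$
The equation $\Pi u=0$ reads $P'=P+\mathcal E(P,P')$, where $\mathcal E$ is holomorphic and $\|\mathcal E\|_R\le d^Ct^2\le t/8$. By Cauchy's estimate, the right side is a contraction of the ball $\|P'\|_R\le t/2$. Its fixed point is holomorphic in $P$, and real for real $P$.

For this $P'$, all terms of $u$ of degree at most $d$ vanish. The constant term is a conservative field, so it is zero. The linear term is zero because $I+\partial u(0)$ lies near $I$ in the complexification of $G$, where $g\mapsto\Pi(g-I)$ is injective. Finally, the leading nonlinear term of a conservative map tangent to the identity is a conservative field. If its degree were at most $d$, it would survive in $\Pi u$.

Eq. [5] now gives $\|u\|_{\lambda R}\le t\lambda^d$. So at radius $\lambda R$ the map $W(P')=e^P\circ(\mathrm{id}+u)$ is within $2t\lambda^d$ of $e^P$. Restricting $P$ to $\mathcal P_{d'}$ and using the second part of Eq. [5] proves Eq. [10].

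*Iterating.* Suppose that $\mathcal A(d,R,d^{-18\gamma})$ holds with $d$ large, and put $d'=2d-1$. Two applications of Eq. [8] give degree $4d-3$ and amplitude $d^{-2\gamma}\le(4d-3)^{-\gamma}$. Apply Eq. [10] with $\lambda=(d')^{-54\gamma/d}$, and then Eq. [7] with $t'=(d')^{-18\gamma}$. The resulting error is at most
$$C\,(d^{-2\gamma}+t')\,\lambda^{2d-2}\le\lambda^d=t'^{\,3}.$$
Therefore

$$\mathcal A(d,R,d^{-18\gamma})\ \Rightarrow\ \mathcal A\big(d',R',(d')^{-18\gamma}\big),\qquad R-R'\le C\,\frac{\log d}{d}. \tag*{[11]}$$

The degrees run through $d_j=2^j+1$. Fix $j_0$ so large that the losses of radius in Eq. [11], from $j_0$ onward, sum to less than $1$. Put $t_0=d_{j_0}^{-18\gamma\,3^{j_0}}$.

To start the induction, set $Y(z)=\delta P(z/\delta)$ in Eq. [4], which extends to small complex $Y$ and $z$. This gives $\mathcal A(2,10,c_1\delta,C_1\delta^2)$, with $c_1,C_1$ independent of $\delta$. Eq. [7] then gives amplitude $t_0$ with error $O(\delta)$. So $\mathcal A(2,19/2,t_0)$ holds for all small $\delta$. This is the only restriction on $\delta$ in the proof.

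Next, $j_0$ applications of Eq. [8] lead to the hypothesis of Eq. [11], at a cost in radius below $\sum_j2/d_j<3$. We conclude that $\mathcal A(d_j,R_j,t_j)$ holds for all $j\ge j_0$, with $R_j>5$ and $t_j=d_j^{-18\gamma}\to0$.

Let $P$ be any real conservative polynomial field, and take $n=1+\lceil\|P\|_{10}/t_j\rceil$. On $\{|z|\le4\}$ the word $W(P/n)$ differs from $e^{P/n}$ by $O(t_j^3)$ in every $C^s$ norm. Hence $W(P/n)^n=e^P+O(t_j^2)$ in $C^s$ on any compact set whose trajectories stay in $\{|z|<4\}$ up to time one.

Finally, the velocity field of $\psi_\tau$ is defined on a contractible set, so it has a Hamiltonian or a $(D-2)$-form as potential. Extend this potential to $\mathbb R^D$, and approximate it by polynomials that are piecewise constant in $\tau$. This exhibits $\psi_1$ as a $C^\infty$ limit of products of the flows just obtained. ∎

The last two lemmas combine as follows.

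**Proposition.** *If one $\varepsilon$-protocol is regular everywhere and its map has no dominated splitting, then clusters are controllable at amplitude $\varepsilon$.*

*Proof.* Lemma 2 gives protocols that take the jet of $\kappa_x$ to that of $\kappa_o$, and the jet of $\kappa_o$ to that of $\kappa_{x'}$. By regularity, small changes of these protocols serve for nearby jets. By compactness we may take them of bounded length, with parameters in a compact set.

In the rescaled charts their maps $g$ and $g'$ are tangent to the identity at $0$. They equal $\mathrm{id}+O(\delta^2)$ in $C^2$ on $\{|z|\le4\}$, uniformly in $x$ and $x'$. The conservative maps $g_\tau(z)=g(\tau z)/\tau$ join the identity to $g$, and we define $g'_\tau$ likewise.

If $\phi_\tau$ is the isotopy defining $\phi$, then
$$\psi_\tau=(g'_\tau)^{-1}\circ g_{1-\tau}\circ\phi_\tau\circ g^{-1}$$
is an isotopy of $g(\mathbb B)$ to which Lemma 3 applies. Choose a word $W$ close to $\psi_1$. Then $g'\circ W\circ g$ satisfies Eq. [2]. The whole protocol consists of blocks of bounded length, each of which starts with a cluster of diameter $O(\delta)$. This bounds the intermediate images. ∎

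*Proof of Theorem 2.* For (a), concatenate protocols from $x_{k-1}$ to $x_k$ with $\phi=\mathrm{id}$ and $\beta=2^{-k-1}$. The total displacement in the rescaled charts is less than $1/2$. So the cluster lies in $\mathbb B$ at the start of every stage.

For (b) we use the theorem of Moser, Cheng–Sun, Xia and Herman[13]. It concerns the map $(\theta,r)\mapsto(\theta+\alpha(r),r)$ on $\mathbb T^{D-1}$ times an interval, where the first $D-1$ derivatives of $\alpha$ are linearly independent. Any $C^\infty$-close map, under which every nearby graph over $\mathbb T^{D-1}$ meets its image, has invariant tori that are such graphs.

Choose coordinates on a thin collar of $\partial\Omega$ in which the volume form is $d\theta\,dr$. Let $\phi$ be the time-one map of $\chi(r)\,\alpha(r)\cdot\partial_\theta$. Here $\chi$ is a cutoff equal to $1$ near $0$, and $\alpha(r)=\alpha_0+(r,r^2,\dots,r^{D-1})$ with $\alpha_0$ Diophantine. Each graph encloses a finite volume, so conservative maps near $\phi$ have the intersection property. Eq. [2] with $x'=x$ therefore gives an invariant torus, whose interior is invariant. The closeness required is an open condition on the protocol. ∎

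*Proof of Theorem 1.* Part (a) is a standard cone argument. Let $k=\dim E$. Domination and conservation of volume force the Jacobian of $f^n$ along $E$ to grow exponentially. So for some $n$, the map $Tf^n$ sends a cone field about $E$ strictly into itself, and it at least triples the $k$-volume on every $k$-plane in the cones.

Suppose that an open set keeps diameter at most $\eta$ under an $\varepsilon$-protocol. Follow it every $n$ steps in exponential charts centered on one of its particles. For small $\varepsilon$ and $\eta$, the maps in these charts are uniformly $C^1$-close to the linear maps just described. If the difference of two points lies in the cone, so does the difference of their images. The images of a small disc parallel to $E$ are therefore Lipschitz graphs over subsets of a fixed ball, and their $k$-volume is bounded. But this volume at least doubles every $n$ steps, a contradiction.

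For (b), the protocol $(0)$ of a complete control is regular everywhere, so the Proposition gives one direction. The other follows from part (a) and Theorem 2(a).

For (c), sufficiency follows from Lemma 1 and the Proposition. For necessity, order the eigenvalues at a fixed point by decreasing modulus. A dominated splitting with $\dim E=k$ requires $|\lambda_k|>|\lambda_{k+1}|$. By cutting off the potentials of linear fields, we can build a deformation $\phi$ with finitely many interior fixed points that have any prescribed linear parts in $G$. We choose these without the eigenvalue $1$, as follows.

- In the volume case, take one fixed point for each $k$, at which $\lambda_k,\lambda_{k+1}$ are a nonreal conjugate pair whose modulus differs from that of the other eigenvalues.
- In the symplectic case, take one fixed point with distinct nonreal eigenvalues on the unit circle.

These configurations are $C^1$-stable among conservative maps, and they exclude domination. Eq. [2] produces them for an open set of protocols. Prefixing protocols that approximate the identity makes the length as large as we please. ∎

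We now turn to specific systems. The first is the standard map, Eq. [1]. The second is the alternating sine flow, an egg-beater flow on the torus, with period map

$$x'=x+A\sin(y+a^1),\qquad y'=y+B\sin(x'+a^2). \tag*{[12]}$$

The third is a chain of $N$ kicked rotors, with phase space $\mathbb T^{2N}$:

$$\begin{gathered}y'=y-\nabla V_a(x),\qquad x'=x+y',\\ V_a=-K\cos(x_1+a)-K\sum_{i=2}^N\cos x_i-J\sum_{i=1}^{N-1}\cos(x_{i+1}-x_i).\end{gathered} \tag*{[13]}$$

Its only control is the phase of the kick on the first rotor.

**Theorem 3.** *Clusters are controllable at every amplitude $\varepsilon>0$ in each of the following cases.*

*(a) $D=2$, the bracket condition holds, and $f$ is not a torus map homotopic to a hyperbolic automorphism. The last requirement is met by every time-periodic incompressible flow on a closed surface.*

*(b) The standard map with any $K\ne0$, and the sine flow with any $AB\ne0$.*

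*(c) The chain with any $N$, any $J\ne0$ and any $K>4+4|J|$.*

*Proof.* An area preserving map with a dominated splitting is Anosov. By Franks' theorem[14] it is then a torus map homotopic to a hyperbolic automorphism. Since $f_w$ is homotopic to a power of $f$, no $f_w$ in case (a) has a dominated splitting, and Theorem 1(c) applies.

For the other cases we check the bracket condition using complexified Hamiltonians, with constants included. For a canonical pair of angles $(q,p)$,
$$\{e^{i(kq+lp)},e^{i(k'q+l'p)}\}=(lk'-kl')\,e^{i((k+k')q+(l+l')p)} .$$
So $e^{\pm iq}$ and $e^{\pm ip}$ generate all Fourier modes, and hence all jets in $(q,p)$ at every point. For Eq. [1], varying $a$ supplies the Hamiltonians $e^{\pm ix}$, and pulling back by $f$ supplies $e^{\pm ix'}$; the pair $(x,x')$ is canonical. For Eq. [12] the canonical pair is $(x',y)$. Neither map acts hyperbolically on homology, so (b) follows from (a).

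For the chain, write $V=V_0$. An uncontrolled orbit satisfies
$$x(n+1)+x(n-1)=2x(n)-\nabla V(x(n)),$$
and $q=x(0)$, $p=x(1)$ are canonical coordinates. At each point, let $\mathfrak h$ be the Lie algebra of formal series that agree to any given order with some Hamiltonian of $\mathfrak L$. These algebras are carried into one another by $f$. We show by induction on $j$ that, at every point, $\mathfrak h$ contains all series in the first $j$ pairs $(q_i,p_i)$. The case $j=1$ was just done.

Assume the claim for $j$. By invariance under $f$, the algebra contains $\varphi(q_j)\,x_j(-1)$ for every series $\varphi$. Now $x_j(-1)$ equals $J\sin(q_{j+1}-q_j)$ plus a function of the first $j$ pairs. So $\mathfrak h$ contains $\varphi(q_j)\sin(q_{j+1}-q_j)$. A bracket with $p_j$ gives the same expression with a cosine, and hence all $\varphi(q_j)e^{\pm iq_{j+1}}$.

In particular $\mathfrak h$ contains $e^{\pm iq_{j+1}}$ and, by invariance, $e^{\pm ip_{j+1}}$. It therefore contains all series in the pair $j+1$. Bracketing $q_je^{iq_{j+1}}$ with a series in the first $j$ pairs, and then with a series in the pair $j+1$, yields every product of two such series. This completes the induction, and the bracket condition holds.

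It remains to find a regular protocol without a dominated splitting. By Lemma 1 we can fix $n$ and choose $(a_1,\dots,a_n)$ regular everywhere and arbitrarily small. The protocol $(0,a_1,\dots,a_n,a_n,\dots,a_1)$ is also regular everywhere, and its periodic extension is even in time. Its map $F$ therefore satisfies $\mathcal RF\mathcal R=F^{-1}$, where
$$\mathcal R(x,y)=(x,\nabla V(x)-y),\qquad \mathcal R^*\omega=-\omega .$$
The torus $\Gamma=\{y=\nabla V(x)/2\}$ is a connected component of the fixed set of $\mathcal R$.

Suppose that $E$ dominates $E'$ under $F$. Then the symplectic complement $E^\perp$ dominates $E'^\perp$, so we may assume $\dim E\le N$. By reversibility, $\mathcal R_*E'$ dominates $\mathcal R_*E$. A dominated splitting with given dimensions is unique, and so $\mathcal R_*E=E'^\perp$. Along $\Gamma$, the symmetric form
$$\sigma(v,v')=\omega(v,\mathcal R_*v')$$
is thus nondegenerate on $E$. Its signature is constant on $\Gamma$.

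Now $f$ has two fixed points on $\Gamma$, at $x=(0,\dots,0)$ and $x=(\pi,\dots,\pi)$. The Hessians of $V$ there are $K+JL$ and $-K+JL$, where the graph Laplacian $L$ of the chain has spectrum in $[0,4]$. A unit eigenvector $e$ of the Hessian, with eigenvalue $h$, gives the unstable vector $v=(e,(1-\lambda^{-1})e)$, where $\lambda+\lambda^{-1}=2-h$ and $|\lambda|>1$. Since $\mathcal R_*v=(e,(1-\lambda)e)$,

$$\sigma(v,v)=\lambda^{-1}-\lambda , \tag*{[14]}$$

and orthogonal eigenvectors give $\sigma$-orthogonal vectors. At the first fixed point $h>4$, so $\lambda<-1$ and $\sigma$ is positive definite on the unstable space. At the second $h<0$, so $\lambda>1$ and $\sigma$ is negative definite there.

For small $a_j$ both hyperbolic points persist for $F$, with the same signs. By local uniqueness they are fixed by $\mathcal R$, so they remain on $\Gamma$. At each of them $E$ lies in the $N$-dimensional unstable space. This contradicts the constancy of the signature. Hence $F$ has no dominated splitting, and the Proposition proves (c). ∎

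We can now answer our two questions. As to which systems admit coherent structures under weak control, horseshoes alone are not enough. The cat map has them, and Theorem 1(a) shows that no weak control holds a small cluster together in it. What is needed is folding that destroys every dominated splitting. With a complete control, that is also sufficient, in every dimension. For time-periodic flows on a closed surface it is guaranteed by topology.

As to how much control is available, a cluster of one fixed size can be taken along any itinerary and given any deformation, to any accuracy, with no measurement of the particles. For the chain, this means that an open set in a phase space of arbitrarily high dimension is confined forever by one weak scalar input at one end. The cluster is under control in the sense in which Ott, Grebogi and Yorke[15] controlled a single orbit, as Shinbrot and Ottino anticipated.

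These results have limits. The controls depend on time, so they do not decide whether a smoothly small time-independent perturbation always suffices. The proofs use analyticity and a phase space without boundary, so they do not cover the eccentric cylinder flow of Ref. [1] as they stand. We have not estimated $\delta_0$ or the lengths of the protocols in terms of $\varepsilon$. Finally, the periodic structures of Theorem 2(b) survive small errors in the protocol that is repeated, whereas the confinement in Theorem 2(a) calls for ever more accurate parameter values.
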